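\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}[proposition]{Problem}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\pack}{\operatorname{pack}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mdm}{\textsc{MDM}}
\newcommand{\FPT}{\mathrm{FPT}}
\newcommand{\Wone}{\mathrm{W[1]}}

\begin{document}

\title{On the Modularity Density Maximization Problem:\\ Complexity and Approximability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modularity density is an objective for community detection that Li, Zhang,
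Wang, Zhang, and Chen introduced in 2008 to address the resolution limit of
modularity. It scores each part of a vertex partition by its average internal
degree minus its average external degree, and adds up the scores. Many exact
and heuristic methods have been designed for maximizing it, but whether the
problem is NP-hard has remained open. Sukeda, Miyauchi, and Takeda proved
hardness for a variant that forbids the one-part partition and asked about the
problem itself. We answer this question and determine the approximability of
the problem. First, we prove that for every $\eps>0$ it is NP-hard to
approximate the maximum modularity density of an $n$-vertex graph within a
factor of $n^{1/3-\eps}$. Second, we prove that no polynomial-time algorithm
achieves a factor of $n^{1-\eps}$ unless $\FPT=\Wone$. This exponent is
optimal, since the partition into connected components is an $n$-approximation.
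Both results hold for bipartite graphs. They also hold for graphs of bounded
degree, and there they extend to every rational value in $(0,1)$ of the
resolution parameter. The second result amplifies Lin's one-sided biclique gap
by means of the polynomial method for joints.
\end{abstract}

\section{Introduction}

Community detection is a basic task in network analysis. The aim is to split
the vertices of a graph into groups that have many edges inside and few edges
to the outside. A common approach is to fix a quality function on partitions and
to maximize it, letting the function determine the number of groups.

The best-known quality function is the modularity of Newman and
Girvan~\cite{ng-04}. It suffers from a \emph{resolution limit}: in a large
graph, an optimal partition may merge small groups even when they are cliques
joined by single edges~\cite{fb-07}. To address this, Li, Zhang, Wang, Zhang,
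and Chen~\cite{li-08} proposed \emph{modularity density}. For a simple undirected
graph $G=(V,E)$ and a partition $\cP$ of $V$ into nonempty parts, it is
\[
  D(\cP):=\sum_{S\in\cP}\frac{2|E(S)|-|\delta(S)|}{|S|},
\]
where $E(S)$ is the set of edges inside $S$ and $\delta(S)$ is the set of edges
leaving $S$. The \emph{modularity density maximization} problem (\mdm) asks for
a partition, with any number of parts, that maximizes $D$. Li et al.\ also
defined a version with a resolution parameter $\lambda$,
\[
  D_\lambda(\cP):=\sum_{S\in\cP}\frac{4\lambda|E(S)|-2(1-\lambda)|\delta(S)|}{|S|},
\]
so that $D=D_{1/2}$. We write $\lambda$-\mdm{} for the problem of maximizing
$D_\lambda$.

\paragraph{Motivation for this work.}
\mdm{} has been attacked with integer programming~\cite{c-15,cnf-17}, column
generation~\cite{sl-17,si-19,smt-23}, and semidefinite
relaxations~\cite{imy-20}. None of these methods is known to solve it in
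polynomial time, yet no proof of hardness has been available. The problem is
sometimes described as NP-hard, but that claim has lacked a valid proof, and
the question has been raised repeatedly (see~\cite{cnf-17,smt-23}).

The closest result is due to Sukeda, Miyauchi, and Takeda~\cite{smt-23}. They
proved NP-hardness of the variant in which the partition must have at least two
parts, and of the pricing problem that arises in column generation. As they
point out, this does not imply hardness of \mdm{}, where the partition $\{V\}$
is allowed, and they leave the complexity of \mdm{} open. To our knowledge, no
hardness of approximation was known either.

One difficulty is that the numerator $2|E(S)|-|\delta(S)|$ is a supermodular
function of $S$. A single set of maximum score can therefore be found in
polynomial time~\cite{mk-18}. Hardness has to come from the need to find many
disjoint sets of positive score at once.

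\subsection{Our Results}

Throughout, $n$ is the number of vertices and all graphs are simple and
unweighted.

\paragraph{NP-hardness of \mdm.}
We prove that \mdm{} is NP-hard, which resolves the question above. In fact, for
every $\eps>0$ it is NP-hard to approximate within a factor of $n^{1/3-\eps}$
(Theorem~\ref{thm:np}). The reduction is from independent set, by way of a
packing problem in hypergraphs.

\paragraph{The optimal exponent.}
The partition into connected components is an $n$-approximation. We show that
this trivial algorithm is essentially the best possible: unless $\FPT=\Wone$,
no polynomial-time algorithm has ratio $n^{1-\eps}$ for any $\eps>0$
(Theorem~\ref{thm:tight}). The assumption $\FPT\ne\Wone$ says that $k$-Clique
has no algorithm with running time $\phi(k)\cdot n^{O(1)}$ for a computable
$\phi$. It is stronger than $\mathrm{P}\ne\mathrm{NP}$, and it follows from the
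Exponential Time Hypothesis.

This is our main technical result. We must construct graphs that either contain
$n^{1-\eps}$ disjoint sets of positive score or contain at most $n^{\eps}$ of
them. To do so, we place a copy of a hard bipartite graph at every point of a
finite vector space and tie the copies together along lines. A biclique yields
a low-dimensional subspace all of whose translates are profitable. Without a
biclique, a profitable set needs points that lie on lines in many independent
directions, and this forces the set to be very large.

\paragraph{Restricted graphs and other resolutions.}
Both hardness results hold for \mdm{} on connected bipartite graphs. For every
fixed rational $\lambda\in(0,1)$, they also hold for $\lambda$-\mdm{} on
connected graphs whose maximum degree is bounded by a constant depending only
on $\lambda$.

\paragraph{Organization.}
Section~\ref{sec:related} discusses earlier work and Section~\ref{sec:prelim}
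sets up notation. Section~\ref{sec:packing} reduces a hypergraph packing problem
to \mdm. We use this reduction to prove NP-hardness in Section~\ref{sec:np} and
the tight bound in Section~\ref{sec:tight}. The appendix contains the
bounded-degree construction and the proofs of two algebraic lemmas.

\section{Related work}\label{sec:related}

The complexity of ordinary modularity is well studied. Maximizing it is
NP-hard~\cite{brandes-08}, and it has no constant-factor approximation unless
$\mathrm{P}=\mathrm{NP}$~\cite{dlt-15}. It does admit constant additive
approximations~\cite{dlt-15,kmm-21,gm-26}. These results do not carry over to
\mdm{}, whose terms are normalized by the sizes of the parts. A set with
$2|E(S)|>|\delta(S)|$ is a community in the weak sense of Radicchi et
al.~\cite{r-04}. Miyauchi and Kakimura~\cite{mk-18} studied the problem of
finding one set that maximizes a score of this kind.

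Our proofs draw on several known tools. The NP-hardness result starts from the
inapproximability of independent set, due to H{\aa}stad~\cite{h-99} and
Zuckerman~\cite{z-07}. Expressing the selection of elements and the sets they
contain as a cut problem is classical~\cite{rhys-70,p-76}, as is the reduction
of degrees with expanders~\cite{py-91}. The tight bound starts from Lin's
one-sided gap for the biclique problem~\cite{lin-18}. That theorem was
previously used for the parameterized inapproximability of dominating
set~\cite{cl-19} and of coding and lattice problems~\cite{bbe-21}, where it is
also combined with a K\H{o}v\'ari--S\'os--Tur\'an count, as it is here. Our
geometric lemma adapts the proofs of the joints theorem by Guth and
Katz~\cite{gk-10}, Kaplan, Sharir, and Shustin~\cite{kss-10}, and
Quilodr\'an~\cite{q-10}, which build on Dvir's polynomial method~\cite{d-09}.
The directions of our lines come from the subspace-evasive sets of Dvir and
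Lovett~\cite{dl-12}.

\section{Preliminaries}\label{sec:prelim}

For $S\subseteq V$, let $\vol(S)=2|E(S)|+|\delta(S)|$ be the sum of the degrees
of the vertices in $S$. The \emph{score} of a nonempty set $S$ is its term in
$D_\lambda$, namely
\[
  \sigma_\lambda(S):=\frac{4|E(S)|-2(1-\lambda)\vol(S)}{|S|}.
\]
For $\lambda=\frac12$ the score is $f(S)/|S|$, where
\[
  f(S):=2|E(S)|-|\delta(S)|=4|E(S)|-\vol(S).
\]
Let $\OPT_\lambda(G):=\max_\cP D_\lambda(\cP)$. A $\rho$-approximation algorithm
returns a partition of value at least $\OPT_\lambda(G)/\rho$. For a function $c$
on a set and a subset $X$, we write $c(X)=\sum_{u\in X}c(u)$.

\paragraph{The trivial algorithm.}
The following observation is the benchmark for our lower bounds.

\begin{proposition}\label{prop:trivial}
For every $\lambda\in(0,1)$, the partition into connected components is an
$n$-approximation for $\lambda$-\mdm.
\end{proposition}
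\begin{proof}
Every set has $\sigma_\lambda(S)\le4\lambda|E(S)|/|S|\le2\lambda|S|$, so
$\OPT_\lambda(G)\le2\lambda n$. An isolated vertex has score $0$. A component
$S$ with $|S|\ge2$ has score at least $4\lambda(|S|-1)/|S|\ge2\lambda$. If $G$
has no edges, every partition has value $0$.
\end{proof}

\paragraph{Sources of hardness.}
Let $\alpha(H)$ denote the independence number of a graph $H$.

\begin{theorem}[\cite{h-99,z-07}]\label{thm:is}
For every $\eps\in(0,\frac12)$, it is NP-hard to distinguish $N$-vertex graphs
$H$ with $\alpha(H)\ge N^{1-\eps}$ from those with $\alpha(H)\le N^{\eps}$.
\end{theorem}

\begin{theorem}[\cite{lin-18}; see also \cite{cl-19,bbe-21}]\label{thm:lin}
There is a polynomial-time algorithm with the following behavior. Its input is
a graph $G_0$ on $n_0$ vertices and an integer $k\equiv5\pmod6$ with
$n_0^{6/(k+6)}>(k+6)!$. Let $s=\binom k2$ and $\ell=(k+1)!$. Its output is a
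bipartite graph $H=(A\cup B,E_H)$ such that
\begin{enumerate}
\item if $G_0$ has a $k$-clique, then some $s$ vertices of $A$ have at least
  $n_0^{6/(k+1)}$ common neighbors in $B$;
\item otherwise, every $s$ vertices of $A$ have at most $\ell$ common neighbors
  in $B$.
\end{enumerate}
\end{theorem}

\section{From hypergraph packing to \mdm}\label{sec:packing}

Both of our hardness results pass through the following problem.

\begin{problem}[\textsc{Gain Packing}]
The input is $\cH=(U,\cE,c)$. Here $U$ is a nonempty set of \emph{elements},
$\cE$ is a multiset of nonempty subsets of $U$ called \emph{hyperedges}, and
$c:U\to\mathbb{Z}_{\ge0}$ gives the \emph{costs}. Every element lies in some
hyperedge. For $X\subseteq U$, let $\cE(X)$ be the multiset of hyperedges
contained in $X$. The \emph{gain} of $X$ is
\[
  g(X):=|\cE(X)|-c(X).
\]
The goal is to compute $\pack(\cH)$, the maximum of $\sum_i g(X_i)/|X_i|$ over
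all families of pairwise disjoint nonempty sets $X_i\subseteq U$. The empty
family is allowed.
\end{problem}

Let $\deg(u)$ be the number of hyperedges containing $u$, counted with
multiplicity. The \emph{load} of $u$ is $\deg(u)+c(u)$. The \emph{size}
$\|\cH\|$ is the sum of all loads.

\begin{theorem}\label{thm:realize}
Fix a rational $\lambda\in(0,1)$. There is a constant $C\ge1$ and an algorithm
with the following behavior. Given an instance $\cH$ with all loads at most
$\Delta$, it constructs, in time polynomial in $\|\cH\|$, a connected graph $G$
on at most $C\|\cH\|$ vertices such that
\begin{equation}\label{eq:realize}
  \frac{\pack(\cH)}{C\Delta}-C\;\le\;\OPT_\lambda(G)\;\le\;
  C\bigl(\pack(\cH)+\Delta\bigr).
\end{equation}
Moreover, we can require either one of the following:
\begin{enumerate}
\item[(a)] $G$ is bipartite, provided that $\lambda=\frac12$;
\item[(b)] $G$ has maximum degree at most $C$.
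\end{enumerate}
\end{theorem}

We prove part (a) here. It is elementary, and it suffices for the hardness of
\mdm{} itself. Part (b) is proved in Appendix~\ref{app:degree}.

\paragraph{The reduction.}
Start with the incidence graph of $\cH$. It has a vertex for each element, a
vertex for each hyperedge, and an edge $ue$ whenever $u\in e$. Add six
\emph{hubs}, forming two triples $Z_U$ and $Z_\cE$. We attach two kinds of new
vertices. A \emph{leaf} of $v$ is adjacent only to $v$. A \emph{damper} of $v$
is adjacent to $v$ and to three hubs, namely $Z_U$ if $v$ is an element and
$Z_\cE$ if $v$ is a hyperedge.
\begin{itemize}
\item Each hyperedge $e$ gets $3|e|-1$ dampers. Its degree in $G$ is $4|e|-1$.
\item Each element $u$ gets $\deg(u)$ leaves and $\deg(u)+c(u)$ dampers. Its
  degree in $G$ is $3\deg(u)+c(u)$.
\end{itemize}
For $X\subseteq U$, let $S(X)$ consist of $X$, the hyperedges in $\cE(X)$, and
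all leaves of elements of $X$. The numbers of leaves and dampers are chosen so
that $f$ reproduces the gain on sets that avoid the hubs.

\begin{lemma}\label{lem:hubfree}
If $S\subseteq V(G)$ contains no hub, then $f(S)\le g(S\cap U)$. Also,
$f(S(X))=g(X)$ for every $X\subseteq U$.
\end{lemma}
\begin{proof}
Let $X=S\cap U$. Assign each edge inside $S$ to its leaf or damper endpoint if
it has one, and to its hyperedge endpoint otherwise. Then $f(S)$ is the sum,
over $v\in S$, of four times the number of edges assigned to $v$ minus the
degree of $v$ in $G$. The terms are as follows.
\begin{itemize}
\item A damper contributes at most $4-4=0$.
\item A hyperedge $e$ contributes $4|e\cap X|-(4|e|-1)$. This is $1$ if
  $e\subseteq X$ and negative otherwise.
\item A leaf of $u$ contributes $3$ if $u\in X$ and $-1$ otherwise.
\item An element $u$ contributes $-3\deg(u)-c(u)$.
\end{itemize}
Hence $f(S)\le|\cE(X)|+3\deg(X)-3\deg(X)-c(X)=g(X)$, with equality when
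$S=S(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realize}(a)]
Let $I=\deg(U)=\sum_{e\in\cE}|e|$, and note that $|U|,|\cE|\le I$. There are $I$
leaves and $K=4I-|\cE|+c(U)\ge3I$ dampers. So $G$ has
$6+|U|+5I+c(U)\le12\|\cH\|$ vertices. It is connected because every element and
every hyperedge has a damper, and there is at least one incidence edge. It is
bipartite, with one side consisting of $U$, $Z_U$, and the dampers of
hyperedges.

\emph{Lower bound.} Take an optimal family $X_1,\dots,X_r$ for $\cH$. We may
assume that all its gains are positive. The sets $S(X_i)$ are pairwise disjoint,
and
\[
  |S(X_i)|\le|X_i|+2\deg(X_i)\le3\Delta|X_i|.
\]
By Lemma~\ref{lem:hubfree}, their scores sum to at least
$\pack(\cH)/(3\Delta)$. Put all other vertices in one part $R$. It contains all
hubs and dampers, so $|E(R)|\ge3K$. An edge leaving $R$ is either an incidence
edge or the edge from a damper to the vertex it is attached to. Therefore
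$f(R)\ge6K-(I+K)>0$, and $\OPT_{1/2}(G)\ge\pack(\cH)/(3\Delta)$.

\emph{Upper bound.} Fix a partition. Consider a part $S$ with no hub and with
$f(S)>0$. By Lemma~\ref{lem:hubfree}, the set $X=S\cap U$ has positive gain, so
it is nonempty, and the score of $S$ is at most $g(X)/|X|$. These sets $X$ are
pairwise disjoint. Thus the parts without hubs contribute at most $\pack(\cH)$.

At most six parts contain a hub. To bound their scores, charge each edge to its
leaf or damper endpoint if it has one, and to its element endpoint otherwise.
No vertex is charged more than $\max\{4,\Delta\}\le4\Delta$ times. So every set
has score at most $2|E(S)|/|S|\le8\Delta$. We conclude that
$\OPT_{1/2}(G)\le\pack(\cH)+48\Delta$, and $C=48$ works.
\end{proof}

\section{NP-hardness of \mdm}\label{sec:np}

\begin{theorem}\label{thm:np}
For every $\eps\in(0,\frac13)$, it is NP-hard to approximate \mdm{} within a
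factor of $n^{1/3-\eps}$, even on connected bipartite graphs. For every fixed
rational $\lambda\in(0,1)$, the same holds for $\lambda$-\mdm{} on connected
graphs of bounded degree. In particular, the decision versions of these problems
are NP-complete.
\end{theorem}

\paragraph{The reduction from independent set.}
Let $H$ be a graph on $N$ vertices. We use the usual encoding of independent set
as set packing. There is an element for each edge of $H$. For each vertex $v$
there is a hyperedge, which consists of the edges incident with $v$ together
with enough private elements to bring its size to exactly $N$. Two of these
hyperedges intersect if and only if their vertices are adjacent. Let $\cH$ be
the disjoint union of $N$ copies of this hypergraph, with all costs zero. All
loads are at most $2$, and $\|\cH\|=N^3$.

\begin{lemma}\label{lem:is}
We have $\alpha(H)\le\pack(\cH)\le2\alpha(H)$.
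\end{lemma}
\begin{proof}
The maximum number of pairwise disjoint hyperedges in $\cH$ is $N\alpha(H)$.
Each hyperedge, viewed as a set $X$, has size $N$ and gain at least $1$. This
gives the lower bound.

Every set of positive gain contains a hyperedge, so a disjoint family has at
most $N\alpha(H)$ sets of positive gain. Counting incidences gives
$N|\cE(X)|\le2|X|$, so $g(X)/|X|\le2/N$ for every nonempty $X$. This gives the
upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Apply the appropriate part of Theorem~\ref{thm:realize} to $\cH$ with
$\Delta=2$. The resulting graph has $n\le CN^3$ vertices. By
Lemma~\ref{lem:is},
\begin{align*}
  \alpha(H)\ge N^{1-\eps}&\ \Longrightarrow\
    \OPT_\lambda(G)\ge N^{1-\eps}/(2C)-C,\\
  \alpha(H)\le N^{\eps}&\ \Longrightarrow\
    \OPT_\lambda(G)\le 2C(N^{\eps}+1).
\end{align*}
The ratio of the two bounds is $\Omega(N^{1-2\eps})$, whereas
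$n^{1/3-\eps}=O(N^{1-3\eps})$. So for large $N$ an
$n^{1/3-\eps}$-approximation distinguishes the two cases of
Theorem~\ref{thm:is}. The decision versions are in NP because $D_\lambda(\cP)$
can be computed exactly in polynomial time.
\end{proof}

\section{Tight hardness of approximation}\label{sec:tight}

In this section we show that the exponent in Proposition~\ref{prop:trivial}
cannot be lowered.

\begin{theorem}\label{thm:tight}
Assume $\FPT\ne\Wone$ and let $\eps\in(0,1)$. No polynomial-time algorithm
approximates \mdm{} within a factor of $n^{1-\eps}$, even on connected bipartite
graphs. For every fixed rational $\lambda\in(0,1)$, the same holds for
$\lambda$-\mdm{} on connected graphs of bounded degree.
\end{theorem}

By Theorem~\ref{thm:realize}, it is enough to construct instances of
\textsc{Gain Packing} with small loads and a gap that is almost as large as the
instance.

\begin{theorem}\label{thm:gap}
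Fix integers $m\ge2$ and $Q_0\ge1$. There is a computable function $\phi$ and an
algorithm that, given a graph $G_0$ on $n_0$ vertices and an integer $k$, runs
in time $\phi(k)\,n_0^{O(m)}$ and either decides whether $G_0$ has a $k$-clique
or outputs an integer $Q\ge Q_0$ and an instance $\cH$ such that
\begin{enumerate}
\item all loads are at most $Q^3$, and $\|\cH\|\le Q^{m+4}$;
\item if $G_0$ has a $k$-clique, then $\pack(\cH)\ge Q^{m-1}/5$;
\item if $G_0$ has no $k$-clique, then $\pack(\cH)\le Q^5$.
\end{enumerate}
\end{theorem}

\paragraph{Proof outline.}
Take the graph $H=(A\cup B,E_H)$ of Theorem~\ref{thm:lin}. Suppose that we earn
one unit for each edge between sets $A'\subseteq A$ and $B'\subseteq B$, and that
we pay $s-1$ for each vertex of $B'$ and a fixed fee $\kappa$. In the first case
of Theorem~\ref{thm:lin}, a large biclique with $|A'|=s$ is profitable. In the
second case, no choice with $|A'|$ below a threshold is profitable. The task is
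to make it very expensive to exceed that threshold.

We put one copy of this game at each point of $\F_q^M$ and give each $a\in A$ a
direction $v_a$. An edge $ab$ pays only when it is bought along an entire line
in direction $v_a$. The biclique uses $s$ directions, so it can be bought on any
coset of a subspace of dimension at most $s$. On the other hand, every set of
points that is not very large has a point at which few directions are in use.
Peeling off such points one at a time shows that the set is unprofitable.

\subsection{Two algebraic lemmas}

The first lemma supplies directions of which only boundedly many lie in any
subspace of a given dimension. It is the construction of Dvir and
Lovett~\cite{dl-12}, applied to a largest level set of their polynomials in
place of the zero set.

\begin{lemma}\label{lem:evasive}
Let $1\le d<M<q$ with $q$ prime. In time $q^{O(M)}$ one can construct a set of at
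least $q^{M-d}$ vectors in $\F_q^M$ that has at most $M^d$ vectors in every
subspace of dimension at most $d$.
\end{lemma}

The second lemma is a form of the joints argument~\cite{gk-10,kss-10,q-10}. Fix
an integer $t$. For $P\subseteq\F_q^M$ and $x\in P$, call a nonzero vector $v$
\emph{rich at $x$ in $P$} if the line $x+\F_qv$ contains more than $t$ points of
$P$.

\begin{lemma}\label{lem:joints}
Let $q$ be prime, $1\le t<q$, and $d\ge1$. If $P\subseteq\F_q^M$ satisfies
$0<|P|<\binom{d+t}{d}$, then there is a point $x\in P$ such that the vectors that
are rich at $x$ in $P$ span a subspace of dimension less than $d$.
\end{lemma}

Complete proofs of both lemmas are in Appendix~\ref{app:algebra}.

\subsection{The reduction from $k$-Clique}\label{sec:construction}

We may assume $k\equiv5\pmod6$, by adding at most five universal vertices to
$G_0$ and increasing $k$ accordingly. Define
\begin{gather*}
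  s=\binom k2,\qquad \ell=(k+1)!,\qquad M=ms,\qquad d=M-s,\\
  \Lambda=M^d,\qquad \kappa=\ell\Lambda^s,\qquad h=4\kappa.
\end{gather*}
These numbers depend only on $k$ and $m$. Pad $G_0$ with isolated vertices until
Theorem~\ref{thm:lin} applies and $n_0^{6/(k+1)}\ge h$. Let $H=(A\cup B,E_H)$ be
the graph that the theorem produces. If $H$ has no edges, then $G_0$ has no
$k$-clique and we stop. Otherwise, delete the isolated vertices of $H$.

Let $N=|A|+|B|+\kappa+(4sM)^M+Q_0$. By Bertrand's postulate there is a prime $q$
with $\lfloor N^{1/s}\rfloor<q\le2\lfloor N^{1/s}\rfloor$. Set
\[
  Q=q^s,\qquad t=\lfloor q/(2s)\rfloor .
\]
Then $N<Q\le2^sN$ and $q>M\ge2s$. In particular,
\begin{equation}\label{eq:t}
  \frac{q}{4s}\le t\le\frac{q}{2s}\qquad\text{and}\qquad 1\le t<q.
\end{equation}
The space $\F_q^M$ has $Q^m$ points. The set in Lemma~\ref{lem:evasive} has at
least $q^{M-d}=Q>|A|$ vectors. Choose from it distinct nonzero vectors $v_a$,
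one for each $a\in A$. Then
\begin{equation}\label{eq:evasive}
  |\{a\in A:v_a\in W\}|\le\Lambda\quad\text{for every subspace $W$ with }
  \dim W\le d.
\end{equation}

The instance $\cH$ is defined as follows, where $*$ is a new symbol.
\begin{itemize}
\item The set of elements is $U=\F_q^M\times(\{*\}\cup B)$. The element $(x,*)$
  costs $\kappa$. For $b\in B$, the element $(x,b)$ costs $s-1$.
\item A \emph{triple} $(a,b,L)$ consists of an edge $ab\in E_H$, with $a\in A$
  and $b\in B$, and a line $L=x+\F_qv_a$. For each triple we add $q-t$ copies of
  the hyperedge $L\times\{*,b\}$.
\end{itemize}
Exactly one line in direction $v_a$ passes through each point. So every element
lies in at least one and at most $(q-t)|E_H|\le QN^2/4$ hyperedges. All costs
are at most $\kappa\le N$, so all loads are at most $Q^3$. Since
$|U|\le Q^{m+1}$, we get $\|\cH\|\le Q^{m+4}$. The construction takes time
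$Q^{O(m)}$, and $Q$ is at most a computable function of $k$ times a fixed
polynomial in the size of the original input. This establishes the running time
and item~1 of Theorem~\ref{thm:gap}.

\subsection{Analysis of the reduction}

\begin{lemma}\label{lem:yes}
If $G_0$ has a $k$-clique, then $\pack(\cH)\ge Q^{m-1}/5$.
\end{lemma}
\begin{proof}
There are sets $A_0\subseteq A$ and $B_0\subseteq B$ with $|A_0|=s$ and $|B_0|=h$
that are completely joined in $H$. Let $W$ be the span of $\{v_a:a\in A_0\}$. We
have $|W|\le Q$, so $W$ has at least $Q^{m-1}$ cosets. For each coset $P$, let
$X_P=P\times(\{*\}\cup B_0)$. These sets are pairwise disjoint.

For each $a\in A_0$, the coset $P$ splits into $|P|/q$ lines in direction $v_a$.
By~\eqref{eq:t},
\[
  |\cE(X_P)|\ge sh\cdot\frac{|P|}{q}\cdot(q-t)\ge|P|\,h\,(s-\tfrac12).
\]
Also $c(X_P)=|P|(\kappa+h(s-1))$. Hence $g(X_P)\ge|P|(h/2-\kappa)=\kappa|P|$.
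Since $|X_P|=(4\kappa+1)|P|\le5\kappa|P|$, each coset contributes at least
$1/5$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:small}
Suppose that $G_0$ has no $k$-clique. Let $X\subseteq U$ and
$P=\{x:(x,*)\in X\}$. If $|P|<\binom{d+t}{d}$, then $g(X)\le0$.
\end{lemma}
\begin{proof}
We order $P$ by peeling. Set $P_1=P$. While $P_i$ is nonempty, let $x_i$ be a
point given by Lemma~\ref{lem:joints} for $P_i$, and set
$P_{i+1}=P_i\setminus\{x_i\}$. Define
\[
  A_i=\{a\in A: v_a\text{ is rich at $x_i$ in $P_i$}\},\qquad
  B_i=\{b\in B:(x_i,b)\in X\}.
\]
The vectors $v_a$ with $a\in A_i$ span a subspace of dimension less than $d$. So
$|A_i|\le\Lambda$ by~\eqref{eq:evasive}. Let $e_i$ be the number of edges of $H$
between $A_i$ and $B_i$.

We first show that
\begin{equation}\label{eq:charge}
  |\cE(X)|\le\sum_i e_i .
\end{equation}
Consider a triple $(a,b,L)$ with $L\times\{*,b\}\subseteq X$. All $q$ points of
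$L$ belong to $P$. If $x_i$ is one of the first $q-t$ points of $L$ to be peeled,
then $P_i$ contains at least $t+1$ points of $L$. Thus $a\in A_i$ and $b\in B_i$.
Charge the $q-t$ hyperedges of the triple to the $q-t$ pairs $(i,ab)$ obtained
in this way, one to each. A pair $(i,ab)$ determines the triple, because
$L=x_i+\F_qv_a$. So no pair is charged twice, and~\eqref{eq:charge} follows.

We next bound $e_i$. For $b\in B_i$, let $j_b$ be the number of neighbors of $b$
in $A_i$. Every integer $j\ge0$ satisfies $j\le s-1+\binom js$. The sum
$\sum_{b\in B_i}\binom{j_b}{s}$ counts pairs consisting of an $s$-subset of $A_i$
and a common neighbor of that subset in $B_i$. By Theorem~\ref{thm:lin}, each
subset has at most $\ell$ common neighbors. Therefore
\[
  e_i=\sum_{b\in B_i}j_b\le(s-1)|B_i|+\ell\binom{|A_i|}{s}
  \le(s-1)|B_i|+\kappa .
\]
The right-hand side is the total cost of the elements of $X$ whose first
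coordinate is $x_i$. Summing over $i$ and using~\eqref{eq:charge} gives
$|\cE(X)|\le c(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Item~1 and the running time were checked in Section~\ref{sec:construction}, and
item~2 is Lemma~\ref{lem:yes}. Suppose that $G_0$ has no $k$-clique. By
Lemma~\ref{lem:small} and~\eqref{eq:t}, the number of elements of the form
$(x,*)$ in any set of positive gain is at least
\[
  \binom{d+t}{d}\ge\Bigl(\frac td\Bigr)^d\ge\frac{q^d}{(4sd)^d}
  =\frac{Q^{m-1}}{(4sd)^d}\ge Q^{m-2}.
\]
There are $Q^m$ such elements in total. So a disjoint family has at most $Q^2$
sets of positive gain. Each of them satisfies $g(X)\le\deg(X)\le Q^3|X|$. Hence
$\pack(\cH)\le Q^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $C$ be the constant from the appropriate part of Theorem~\ref{thm:realize}.
Apply Theorem~\ref{thm:gap} with $m=\lceil16/\eps\rceil$ and
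$Q_0=\lceil10C^2\rceil$. Then apply Theorem~\ref{thm:realize} with $\Delta=Q^3$.
The resulting graph $G$ has $n\le CQ^{m+4}\le Q^{m+5}$ vertices, and so
\[
  n^{1-\eps}\le Q^{(m+5)(1-\eps)}\le Q^{m-11}.
\]
If $G_0$ has a $k$-clique, then
$\OPT_\lambda(G)\ge Q^{m-4}/(5C)-C\ge Q^{m-5}$. In this case an
$n^{1-\eps}$-approximation returns a partition of value at least $Q^6$. If $G_0$
has no $k$-clique, then $\OPT_\lambda(G)\le C(Q^5+Q^3)<Q^6$.

A polynomial-time $n^{1-\eps}$-approximation would therefore decide $k$-Clique
in time $\phi'(k)\,n_0^{O(1)}$, for a computable $\phi'$ and an exponent that
does not depend on $k$. Since $k$-Clique is $\Wone$-complete, this would give
$\FPT=\Wone$.
\end{proof}

\section{Conclusion}

We showed that maximizing modularity density is NP-hard. Assuming
$\FPT\ne\Wone$, the best ratio that can be achieved in polynomial time has
exponent $1$, so no efficient algorithm improves on the connected components by
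a polynomial factor in the worst case. This remains true on graphs of bounded
degree and at every rational resolution in $(0,1)$.

Some questions remain. Under $\mathrm{P}\ne\mathrm{NP}$ alone we obtain only the
exponent $1/3$, and it would be interesting to know whether the exponent $1$ can
be reached under that assumption. We did not try to optimize the degree bound,
and our reductions say nothing about cubic or planar graphs. Finally, the
communities in our instances have only slightly more internal than external
degree. It is natural to ask what can be guaranteed when the optimal partition
consists of communities with a constant relative margin.

\appendix

\section{Omitted Proofs from Section~\ref{sec:packing}}\label{app:degree}

We prove Theorem~\ref{thm:realize}(b). All constants in this section depend only
on $\lambda$. Choose positive integers $\mu,\nu$ with $\nu/\mu=(1-\lambda)/2$.
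Then $\mu>2\nu$ and
\[
  \sigma_\lambda(S)=\frac4\mu\cdot\frac{f_\lambda(S)}{|S|},\qquad\text{where}\quad
  f_\lambda(S):=\mu|E(S)|-\nu\vol(S).
\]
Fix an even integer $d_0\ge36$ with $\mu\sqrt{d_0}+\mu\le\nu d_0/2$. By a theorem
of Alon~\cite[Theorem~1.3]{a-21}, there is a constant $N_0$ such that, for every
$N'\ge N_0$, one can construct in polynomial time a $d_0$-regular graph on $N'$
vertices whose nontrivial eigenvalues have absolute value at most
$2\sqrt{d_0}$. We call these graphs \emph{expanders}. They are connected. By the
expander mixing lemma, every vertex set $T$ in such a graph satisfies
\begin{equation}\label{eq:mixing}
  2|E(T)|\le\Bigl(\frac{d_0|T|}{N'}+2\sqrt{d_0}\Bigr)|T|.
\end{equation}
In particular, if $|T|\le N'/2$ then
$|\delta(T)|\ge(d_0/2-2\sqrt{d_0})|T|\ge2|T|$.

\paragraph{Reducing the degrees.}
We first build an auxiliary graph $J$. Replace each element $u$ by an expander
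$K_u$ on $\max\{N_0,\deg(u)+c(u)\}$ vertices. Replace each hyperedge $e$ by an
expander $K_e$ on $\max\{N_0,|e|+1\}$ vertices. We call these expanders
\emph{clouds}. For each incidence $u\in e$, add an edge, called a \emph{link},
between a \emph{tail} in $K_e$ and a \emph{head} in $K_u$. Designate $c(u)$
\emph{cost vertices} in each $K_u$ and one \emph{profit vertex} in each $K_e$.
The clouds are large enough that we can give each vertex at most one role: an
end of a single link, a cost vertex, or a profit vertex. Thus $J$ has maximum
degree at most $d_0+1$, and it has $O(\|\cH\|)$ vertices.

Let $w(v)=d_0/2+1$ if $v$ is a tail or a cost vertex, $w(v)=d_0/2-1$ if $v$ is a
profit vertex, and $w(v)=d_0/2$ otherwise. For $Y\subseteq V(J)$ define
$\psi(Y):=|E_J(Y)|-w(Y)$. Since the clouds are $d_0$-regular,
\begin{equation}\label{eq:psi}
\begin{split}
  \psi(Y)={}&\#\{\text{profit vertices in }Y\}-\#\{\text{cost vertices in }Y\}\\
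  &-\#\{\text{links with tail in $Y$ and head outside $Y$}\}\\
  &-\tfrac12\,\#\{\text{cloud edges leaving }Y\}.
\end{split}
\end{equation}
For $Y\subseteq V(J)$, let $X(Y)=\{u\in U:|Y\cap K_u|>|K_u|/2\}$. For
$X\subseteq U$, let $Y(X)$ be the union of the clouds of the elements in $X$ and
of the hyperedges in $\cE(X)$.

\begin{lemma}\label{lem:cloud}
For every $Y\subseteq V(J)$ we have $\psi(Y)\le g(X(Y))$. For every
$X\subseteq U$ we have $\psi(Y(X))=g(X)$ and $|Y(X)|=O(\Delta|X|)$.
\end{lemma}
\begin{proof}
Process the clouds one at a time. If more than half of a cloud lies in $Y$, add
the rest of it to $Y$. Otherwise remove the cloud from $Y$. This step changes
the membership of a set $T$ that contains at most half of the cloud. Each vertex
has at most one role, so the sum of the first three terms of~\eqref{eq:psi}
decreases by at most $|T|$. The last term increases by half the number of cloud
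edges leaving $T$, which is at least $|T|$. So $\psi$ does not decrease.

At the end, $Y$ is a union of clouds, and its element clouds are those of the
original set $X=X(Y)$. The cost vertices contribute $-c(X)$. Each hyperedge cloud
$K_e\subseteq Y$, together with its links, contributes $1-|e\setminus X|$. Hence
$\psi(Y)\le g(X)$, with equality for $Y(X)$. The size bound holds because
$\sum_{e\in\cE(X)}|e|\le\deg(X)\le\Delta|X|$.
\end{proof}

\paragraph{Realizing the weights.}
For $v\in V(J)$ define
\[
  y_v=\nu(d_0+1)-w(v),\qquad x_v=(\mu-2\nu)(d_0+1)+2w(v)-\deg_J(v).
\]
These are positive integers bounded by a constant. Let $Z$ be a new expander on
$\max\{N_0,\sum_vx_v\}$ vertices. We obtain $G$ from the disjoint union of $J$
and $Z$ by giving each $v\in V(J)$ exactly $y_v$ leaves and $x_v$ edges to $Z$,
with each vertex of $Z$ receiving at most one such edge. The graph $G$ is
connected, has bounded degree, and has $O(\|\cH\|)$ vertices. Substituting the
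definitions shows that
\begin{equation}\label{eq:balance}
  (\mu-\nu)\,y_v-\nu\bigl(\deg_J(v)+y_v+x_v\bigr)=-\mu\,w(v).
\end{equation}
The left-hand side is the contribution to $f_\lambda$ of the degree of $v$ and
of all its leaves, when $v$ and its leaves are in the set.

\begin{proof}[Proof of Theorem~\ref{thm:realize}(b)]
Since $G$ has bounded degree, every set has score $O(1)$ in absolute value.

\emph{Lower bound.} Take an optimal family $X_1,\dots,X_r$ with positive gains.
Let $S_i$ consist of $Y(X_i)$ and its leaves. These sets are pairwise disjoint.
By~\eqref{eq:balance} and Lemma~\ref{lem:cloud}, we have
$f_\lambda(S_i)=\mu\psi(Y(X_i))=\mu g(X_i)$ and $|S_i|=O(\Delta|X_i|)$. Put all
remaining vertices in one part. The resulting partition has value
$\Omega(\pack(\cH)/\Delta)-O(1)$.

\emph{Upper bound.} Fix a partition. Fewer than $\mu/\nu$ of its parts contain
more than a $\nu/\mu$ fraction of $Z$, and together they contribute $O(1)$. Let
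$S$ be any other part, and put $Y=S\cap V(J)$ and $T=S\cap Z$. A leaf in $S$
contributes $\mu-\nu>0$ to $f_\lambda(S)$ if its neighbor is in $Y$, and $-\nu$
otherwise. There are at most $|T|$ edges between $T$ and $Y$, and
$\vol(T)\ge d_0|T|$. By~\eqref{eq:balance}, \eqref{eq:mixing}, and the choice of
$d_0$,
\begin{align*}
  f_\lambda(S)&\le\mu\psi(Y)+\mu|E(T)|+\mu|T|-\nu d_0|T|\\
  &\le\mu\psi(Y)+\Bigl(\frac{\nu d_0}{2}+\mu\sqrt{d_0}+\mu-\nu d_0\Bigr)|T|
  \;\le\;\mu\psi(Y).
\end{align*}
So $f_\lambda(S)\le\mu g(X(Y))$ by Lemma~\ref{lem:cloud}. If the score of $S$ is
positive, then $X(Y)$ is nonempty. Since $|X(Y)|\le|S|$, the score is at most
$4g(X(Y))/|X(Y)|$. Two parts cannot both contain more than half of the same
cloud, so the sets $X(Y)$ of different parts are disjoint. Hence
$\OPT_\lambda(G)\le4\pack(\cH)+O(1)$. This proves~\eqref{eq:realize} for a large
enough constant $C$.
\end{proof}

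\section{Omitted Proofs from Section~\ref{sec:tight}}\label{app:algebra}

\begin{proof}[Proof of Lemma~\ref{lem:evasive}]
The argument follows~\cite{dl-12}. Define $\Phi:\F_q^M\to\F_q^d$ by
\[
  \Phi_i(x)=\sum_{j=1}^M j^{\,i-1}x_j^{M+1-j},\qquad i=1,\dots,d.
\]
Some level set $\Phi^{-1}(y)$ has at least $q^{M-d}$ points, and we can find it
by enumeration. It remains to show that a subspace $W$ of dimension at most $d$
contains at most $M^d$ solutions of $\Phi(x)=y$. By enlarging $W$, we may assume
that its dimension is exactly $d$.

A basis in reduced row echelon form parametrizes $W$ by $\tau\in\F_q^d$. There
are pivots $j_1<\dots<j_d$ with $x_{j_i}=\tau_i$, and every other coordinate
$x_j$ is a linear form in those $\tau_i$ with $j_i<j$. Since $q>M$, the columns
$j_1,\dots,j_d$ of the matrix $(j^{\,i-1})$ form an invertible Vandermonde
matrix. Multiplying the system $\Phi(x)=y$ by its inverse gives equations
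\[
  \tau_i^{r_i}=R_i(\tau),\qquad r_i:=M+1-j_i,\qquad i=1,\dots,d,
\]
where $R_i$ is a constant plus a linear combination of the powers $x_j^{M+1-j}$
with $j$ not a pivot.

Give $\tau_i$ weight $1/r_i$, and give a monomial the total weight of its
factors. The monomial $\tau_i^{r_i}$ has weight $1$. A non-pivot coordinate
$x_j$ involves only variables $\tau_i$ with $r_i>M+1-j$. So every monomial of
$x_j^{M+1-j}$, and hence of each $R_i$, has weight less than $1$. Replacing a
factor $\tau_i^{r_i}$ of a monomial by $R_i$ therefore produces only monomials
of smaller weight. Repeated replacement terminates, because only finitely many
monomials lie below any given weight.

It follows that, on the set of solutions, every polynomial agrees with one that
has degree less than $r_i$ in $\tau_i$ for all $i$. Every $\F_q$-valued function
on this set is given by a polynomial. Comparing dimensions, the number of
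solutions is at most $\prod_ir_i\le M^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:joints}]
Suppose that every $x\in P$ has $d$ linearly independent rich vectors, and fix
such vectors for each $x$. Let $\mathbb{K}$ be the algebraic closure of $\F_q$,
and consider linear maps $\pi:\mathbb{K}^M\to\mathbb{K}^d$. For each $x$, the
determinant of the images of its $d$ vectors is a nonzero polynomial in the
entries of $\pi$. Since $\mathbb{K}$ is infinite, some $\pi$ makes all of these
determinants nonzero. Fix such a map.

The polynomials over $\mathbb{K}$ in $d$ variables with degree at most $t$ form a
space of dimension $\binom{d+t}{d}>|P|$. So some nonzero polynomial of degree at
most $t$ vanishes on $\pi(P)$. Let $F$ be such a polynomial of minimum degree.
It is not constant, since $P$ is nonempty.

Let $v$ be rich at $x$ in $P$. The univariate polynomial
$\tau\mapsto F(\pi(x)+\tau\pi(v))$ has degree at most $t$ and more than $t$
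roots, so it is identically zero. Its linear coefficient is
$\nabla F(\pi(x))\cdot\pi(v)$. The vectors $\pi(v)$ span $\mathbb{K}^d$, so
$\nabla F(\pi(x))=0$.

Thus every partial derivative of $F$ vanishes on $\pi(P)$. By the minimality of
$F$, all of them are the zero polynomial. The degree of $F$ is less than the
characteristic $q$, so $F$ is constant. This is a contradiction.
\end{proof}

\end{document}
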